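\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hur}{Hur}
\DeclareMathOperator{\CHur}{CHur}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}

\title{An elementary proof of homological stability for Hurwitz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

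\begin{abstract}
We give a short proof of the theorem of Landesman and Levy that the integral
homology of the connected Hurwitz spaces of a finite rack stabilizes in the
direction of each component of the rack. The proof uses ordinary singular
chains and gives a linear range with explicit polynomial constants. The main new
step is a direct geometric argument that two stabilization maps in the same
direction differ by a locally nilpotent operator. We also recover the dominant
stable homology.
\end{abstract}

\maketitle

\section{Introduction}

Landesman and Levy \cite{LL25a} proved that connected Hurwitz spaces satisfy
homological stability, without the non-splitting hypothesis of
Ellenberg--Venkatesh--Westerland \cite{EVW16}. This is the topological input to
their results on Malle's conjecture, the Picard rank conjecture and the
Cohen--Lenstra--Martinet heuristics. In this paper, we reprove their theorem
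starting from the definitions. The tools needed are general position, Koszul
complexes, and the spectral sequences of a filtered complex and of a fibration.

\subsection{Main results}

Let $c$ be a finite rack with components $c_1,\dots,c_\upsilon$ and reduced
structure group $G$. The basic example is a union of $\upsilon$ conjugacy classes
generating a finite group. The space $\CHur^c_{n_1,\dots,n_\upsilon}$ is the
homotopy quotient, by the braid group, of the set of words in $c$ which have
$n_j$ letters in $c_j$ and whose letters generate $G$. Appending a letter $g$
defines a map $[g]$. These notions are recalled in \S\ref{s:background}.

The following is \cite[Theorem 1.4.1]{LL25a}, with explicit constants.

\begin{theorem}\label{t:main}
Let $c$ be a finite rack and let $c_\lambda$ be a component. Let $d=|c_\lambda|$,
let $m$ be the common order of the elements of $c_\lambda$ acting on $c$, and set
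\[
I=(d+1)(dm+1)+1,\qquad J=(d+1)I.
\]
For all $g\in c_\lambda$, all $i\ge0$, and all $n_1,\dots,n_\upsilon\ge 0$ with
$n_\lambda>Ii+J$, the map
\[
[g]\colon H_i(\CHur^c_{n_1,\dots,n_\lambda,\dots,n_\upsilon};\ZZ)\to
H_i(\CHur^c_{n_1,\dots,n_\lambda+1,\dots,n_\upsilon};\ZZ)
\]
is an isomorphism.
\end{theorem}

We prove this in \S\ref{s:stability}. The same constructions also give the
dominant stable homology, which is \cite[Theorem 1.4.2]{LL25a}. Write
$\Conf_{n_1,\dots,n_\upsilon}$ for the space of configurations in the plane with
$n_j$ points of color $j$.

\begin{theorem}\label{t:value}
Let $I$ and $J$ be the maxima over $\lambda$ of the constants in
Theorem~\ref{t:main}. If $n_1,\dots,n_\upsilon>Ii+J$, then for each component $Z$
of $\CHur^c_{n_1,\dots,n_\upsilon}$ the map
\[
H_i(Z;\ZZ[1/|G|])\to H_i(\Conf_{n_1,\dots,n_\upsilon};\ZZ[1/|G|])
\]
is an isomorphism.
\end{theorem}

We prove this in \S\ref{s:value}.

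\begin{remark}[Comparison with Landesman--Levy]
We keep the outer structure of the proof in \cite{LL25a}: first obtain a vanishing
line after taking the quotient by all stabilization operators, and then remove
the operators one at a time. The hard part is to justify the removal. In
\cite[\S\S4--5]{LL25a}, this is done by an induction over subracks, a descent
theorem for modules over $\mathbb E_1$-rings, and a comparison of bar
constructions over a rack and over the normalizer of a subrack, which is imported
from \cite[Proposition 4.5.11]{LL24}. All of these are replaced here by
Proposition~\ref{p:nilpotent}. Moreover, our operators commute as maps of spaces.
Their quotient is therefore an ordinary Koszul complex, and the vanishing line
needs no higher algebra either. As a byproduct, the constants are polynomial in
$d$, while those in \cite{LL25a} are exponential in $d$.
\end{remark}

\begin{remark}[Other related work]
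The induction in \S\ref{s:koszul} goes back to \cite[Theorem 6.1]{EVW16}; see also
\cite{RW20} and \cite{BM23}. The resolution used there is a straight-line version
of the arc resolution of \cite{EVW16}. On $H_0$,
Proposition~\ref{p:nilpotent} comes from the classical trick of conjugating a
block of branch points with trivial total monodromy, familiar from the
Conway--Parker theorem \cite[Appendix]{FV91}. The closest precedent we know in
higher degrees is due to Wen \cite{Wen26}. For transpositions in a symmetric
group, Wen inserts pairs of branch points at moving points of the cover, and
obtains relations among stabilization operators from the rational cohomology of
orbit configuration spaces in degrees at most $2$. That paper uses
Theorems~\ref{t:main} and~\ref{t:value} as inputs. Extensions of the two theorems
appear in \cite{LL25b}. Ma \cite{Ma26} shows how to obtain nearly optimal rational
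slopes once stability is known; we make no attempt to optimize $I$ and $J$.
\end{remark}

\subsection{Proof ideas}

For $h\in c_\lambda$, a stack of $m$ branch points labeled $h$ has trivial
monodromy. We can therefore insert it anywhere along the boundary of the disc.
Using a different place for each $h$ gives commuting maps $t_h\simeq[h]^m$. The
pigeonhole principle shows that the Koszul complex on all the $t_h$ has a
vanishing line.

To pass from all the $t_h$ to a single one, we show that $t_g-t_h$ is locally
nilpotent on homology. Carrying a $g$-stack along an arch over a branch point
labeled $x$ turns it into an $(x\triangleright g)$-stack. This fails to be a
homotopy between the two stabilization maps only because other points may get in
the way. The Serre spectral sequence lets us hold the original branch points
still, so that the only obstacles are the stacks inserted earlier. If there are
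$k$ of these, we draw $k+1$ disjoint arches. One of the arches is always free, and
this forces the $(k+1)$st power of the difference to vanish.

\subsection{Outline}

We construct the maps $t_h$ in \S\ref{s:background}. We prove the vanishing line
in \S\ref{s:koszul} and the nilpotence statement in \S\ref{s:ghosts}; these two
sections are independent. They are combined in \S\ref{s:stability}. The stable
homology is computed in \S\ref{s:value}.

\section{Background and notation}\label{s:background}

In this section, we fix a concrete model for Hurwitz spaces and their
stabilization maps.

\subsection{Racks}

A \emph{rack} is a set $c$ with an operation $\triangleright$ such that each map
$y\triangleright(-)$ is an automorphism of $(c,\triangleright)$. Throughout, $c$
is finite, and we write $x^y=y\triangleright x$. The \emph{reduced structure
group} $G$ is the group generated by the permutations $x\mapsto x^y$, and its
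orbits are the \emph{components} of $c$. We write $\ord(y)$ for the order of
$x\mapsto x^y$. The braid group $B_n$ acts on the set $c^n$ of words through the
moves $(x,y)\mapsto(y,x^y)$ on adjacent letters.

The permutation attached to $x^y$ is the conjugate of the one attached to $x$ by
the one attached to $y$. Hence $\ord$ is constant on components, and the subgroup
of $G$ generated by the letters of a word is unchanged by braid moves.

\subsection{Hurwitz spaces}

We use configurations in the upper half-plane $\RR\times\RR_{>0}$, and call the
two coordinates \emph{abscissa} and \emph{height}. Let $\Hur^c_n$ be the covering
of the unordered configuration space $\Conf_n$ defined by the $B_n$-set $c^n$, and
let $\Hur^c=\coprod_{n\geq 0}\Hur^c_n$.

Call a configuration \emph{generic} if its abscissas are distinct. The generic
configurations form a contractible subspace of $\Conf_n$. Over it, a point of
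$\Hur^c_n$ is a configuration with labels in $c$, the word being read from left to
right. Path lifting is given by the following rule.
\begin{itemize}
\item[$(*)$] When a point labeled $x$ passes over a point labeled $y$ from left to
right, its label becomes $x^y$. The lower point keeps its label.
\end{itemize}
We extend the labels to all configurations by regarding the higher of two points
on a vertical line as lying slightly to the right. The maps below are given by a
continuous operation on configurations together with an assignment of labels.
Such a map is continuous provided the assignment is consistent with $(*)$.

We let $\CHur^c\subset\Hur^c$ be the union of the components on which the labels
generate $G$. Subscripts $n_1,\dots,n_\upsilon$ specify the number of labels in
each component of $c$.

\begin{definition}\label{d:stack}
An \emph{$h$-stack} is a set of $\ord(h)$ consecutive points on a vertical line,
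all labeled $h$. Suppose a stack is moved as a unit. By $(*)$, a point passing over
the stack keeps its label, and an $h$-stack passing from left to right over a
point labeled $y$ becomes an $h^y$-stack.
\end{definition}

\subsection{Stabilization maps}

\begin{construction}
Fix an increasing homeomorphism $\psi\colon\RR\to(-\infty,1)$ which is the
identity on $(-\infty,0]$. For $x\in c$, the map $[x]\colon\Hur^c\to\Hur^c$ applies
$\psi$ to all abscissas and adds the point $(1,1)$ with label $x$. For a word
$w=x_1\cdots x_p$, put $[w]=[x_p]\circ\dots\circ[x_1]$.

For each $h\in c$, choose $a_h<0$ and a continuous function
$\phi_h\colon\RR\to\RR_{\ge0}$ with $\phi_h(a_h)=\ord(h)$, so that the supports of
the $\phi_h$ are disjoint subsets of $(-\infty,0)$. The map
$t_h\colon\Hur^c\to\Hur^c$ moves each point $(a,b)$ to $(a,b+\phi_h(a))$, keeping
its label, and adds the $h$-stack $(a_h,1),\dots,(a_h,\ord(h))$. No point ever lies
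under the new stack, and points passing over it keep their labels, so this is
consistent with $(*)$.
\end{construction}

\begin{lemma}\label{l:maps}
\leavevmode
\begin{enumerate}
\item The maps $t_h$ commute with each other and with the maps $[x]$.
\item If two words $w,w'$ lie in the same braid orbit, then $[w]\simeq[w']$.
\item We have $t_h\simeq[h]^{\ord(h)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps in (1) alter disjoint vertical strips. For (2), perform the braid on the
new points, to the right of the old ones. For (3), deform $\phi_h$ linearly to the
constant function $\ord(h)$. The stack is now lower than all other points, so it
slides to their right without changing any label. Tip it over to the right into a
row, and lower the old points again. The result differs from $[h]^{\ord(h)}$ by an
isotopy in which no point passes over another.
\end{proof}

\section{Vanishing for a Koszul complex}\label{s:koszul}

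The aim of this section is Proposition~\ref{p:vanishing}, a vanishing line for the
Koszul complex on all the $t_h$ with $h\in c_\lambda$. We first construct the
resolution used in its proof.

\subsection{Resolving by exposed points}\label{ss:exposed}

\begin{notation}
Let $c'\subset c$ be a union of components. A point of a labeled configuration is
\emph{active} if its label lies in $c'$, and \emph{exposed} if no other point lies
directly above it. The \emph{weight} of a configuration is its number of active
points. A subscript $n$ on a chain complex or homology group denotes the summand
of weight $n$.

Let $X\subset\Hur^c$ be a union of components. Let $X^{(p)}$ be the space of
configurations in $X$ with a set of $p$ marked points, all active and exposed. It
is open in a covering space of $X$. The marked points have distinct abscissas, and
we let $\rho_j\colon X^{(p)}\to X^{(p-1)}$ unmark the $j$th from the left. Let
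$T(X)$ be the total complex of
\[
\cdots\to C_*(X^{(2)})\to C_*(X^{(1)})\to C_*(X),
\]
where $C_*$ denotes singular chains, the arrows are $\sum_j(-1)^{j-1}\rho_j$, and
$C_q(X^{(p)})$ has degree $p+q$. Since $t_h$ keeps exposed points exposed, it acts
on this diagram whenever it preserves $X$.
\end{notation}

\begin{lemma}\label{l:resolution}
\leavevmode
\begin{enumerate}
\item Let $\iota\colon\Hur^c\times(c')^p\to(\Hur^c)^{(p)}$ send $(z,w)$ to $[w]z$,
with the new points marked. Then $\iota$ is a homotopy equivalence and commutes
with the $t_h$.
\item We have $H_i(T(X))_n=0$ for $i<n$. If $c'=c$ and $n>0$, then this holds for
all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The commutation is Lemma~\ref{l:maps}(1). The map $\iota$ is the pullback of
its unlabeled version along a covering, so we may ignore labels. Raising the
marked points vertically deforms the target into the subspace where they are
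higher than all unmarked points. This subspace is the product of the space of
unmarked configurations with the convex set
$\{a_1<\dots<a_p\}\times\RR_{>0}^p$. So deleting the marked points is a homotopy
equivalence. Its composite with $\iota$ is induced by $\psi^p$, and is homotopic
to the identity.

(2) The points of a configuration can be followed along a singular simplex
$\sigma$ of $X$. Let $V(\sigma)$ be the set of active points which are exposed
throughout $\sigma$. Lifts of $\sigma$ to $X^{(p)}$ correspond to $p$-element
subsets of $V(\sigma)$. Thus the row $C_q(X^{(\bullet)})$ is the direct sum, over
the $q$-simplices $\sigma$, of the augmented chain complex of the simplex with
vertex set $V(\sigma)$. This summand is exact if $V(\sigma)\ne\emptyset$. Hence
$T(X)$ is quasi-isomorphic to $C_*(X)/C'$, where $C'$ is spanned by the $\sigma$
with $V(\sigma)\ne\emptyset$.

Let $X^\circ\subset X$ be the open set where some active point is exposed. Then
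$C'\to C_*(X^\circ)$ is a quasi-isomorphism. Indeed, after numbering the points,
this is the theorem on small simplices \cite[Proposition 2.21]{Hat02} for the open
sets ``point number $a$ is active and exposed''. The numbered complexes consist of
free modules over the symmetric group, so we may pass to coinvariants. Therefore
$H_*(T(X))=H_*(X,X^\circ)$.

Outside $X^\circ$, each of the $n$ active points has the same abscissa as some
inactive point. So $X-X^\circ$ lies locally in a finite union of linear subspaces
of codimension $n$, and $H_i(X,X^\circ)_n=0$ for $i<n$ by general position. If
$c'=c$, then $X^\circ$ contains every nonempty configuration in $X$.
\end{proof}

\subsection{The vanishing line}

From now through \S\ref{s:stability}, we take $c'=c_\lambda$ and let $d,m,I,J$ be
as in Theorem~\ref{t:main}. Put $N=I-1=(d+1)(dm+1)$.

\begin{notation}
Let $C$ be a chain complex, graded by weight, with commuting chain maps $t_h$ of
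weight $m$ for $h\in c_\lambda$. For $S\subset c_\lambda$, let
$K_SC=C\otimes\Lambda[e_h:h\in S]$ be the Koszul complex, where
$\partial e_h=t_h$ and $e_h$ has degree $1$ and weight $m$. We write
$K=K_{c_\lambda}$. We use three standard properties.
\begin{enumerate}
\item[(K1)] For $h\notin S$, the complex $K_{S\cup\{h\}}C$ is the cone of $t_h$ on
$K_SC$.
\item[(K2)] For $h\in S$, multiplication by $e_h$ is a nullhomotopy of $t_h$ on
$K_SC$.
\item[(K3)] The terms of exterior degree at most $j$ form a subcomplex $F_j$, and
$F_j/F_{j-1}$ is a sum of copies of $C$, shifted by $j$ in degree and by $jm$ in
weight.
\end{enumerate}

Deleting points can destroy the condition that the labels generate $G$, so we
treat several spaces together. For a subgroup $\Gamma\subset G$, let
$X_\Gamma\subset\Hur^c$ be the union of the components on which $\Gamma$ and the
labels together generate $G$. Thus $X_{\{1\}}=\CHur^c$, and
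$[w]^{-1}(X_\Gamma)=X_{\langle\Gamma,w\rangle}$, where $\langle\Gamma,w\rangle$ is
generated by $\Gamma$ and the letters of $w$. Put
\[
Q_i(\Gamma)=H_i(KC_*(X_\Gamma)).
\]
By Lemma~\ref{l:maps}(1), each word induces a map
$[w]\colon Q_i(\langle\Gamma,w\rangle)\to Q_i(\Gamma)$.
\end{notation}

\begin{proposition}\label{p:vanishing}
For every $\Gamma$ and $i\geq 0$, we have $Q_i(\Gamma)_n=0$ when $n\ge Ii+N$.
\end{proposition}

We first show that long words act by zero.

\begin{lemma}\label{l:words}
For $w\in c_\lambda^N$, the map
$[w]\colon Q_i(\langle\Gamma,w\rangle)\to Q_i(\Gamma)$ is zero.
\end{lemma}

\begin{proof}
Filter each group $Q_i$ by the images of the $H_i(F_j)$, for $0\le j\le d$. There
are $d+1$ steps, so it suffices to show that every word $v$ of length $dm+1$ lowers
this filtration, for every $\Gamma$.

Some letter $h$ occurs at least $m+1$ times in $v$. The move $(x,h)\mapsto(h,x^h)$
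lets us bring these occurrences to the front, starting with the leftmost. So $v$ is
in the braid orbit of a word $h^mv'$, where $v'$ still contains $h$. Then
$\langle\Gamma,v'\rangle=\langle\Gamma,v\rangle$, and we have a chain map
\[
[v]-t_h[v']\colon C_*(X_{\langle\Gamma,v\rangle})\to C_*(X_\Gamma).
\]
By Lemma~\ref{l:maps}, it commutes with all the maps $t_x$ and is zero on homology.
By (K3), it is zero on $H_*(F_j/F_{j-1})$, so it lowers the filtration on $Q_i$. By
(K2), it agrees with $[v]$ on $Q_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:vanishing}]
Filter $KT(X_\Gamma)$ by the number $p$ of marked points. By
Lemma~\ref{l:resolution}(1) and (K3), we obtain in weight $n$ a first quadrant
spectral sequence
\[
E^1_{p,q}=\bigoplus_{w\in c_\lambda^p}Q_q(\langle\Gamma,w\rangle)_{n-p}
\ \Longrightarrow\ H_{p+q}(KT(X_\Gamma))_n,
\]
in which $d^1\colon E^1_{1,q}\to E^1_{0,q}$ is the sum of the maps $[h]$. By
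Lemma~\ref{l:resolution}(2) and (K3), the abutment vanishes in degree $i$ when
$n>mi$, since then $i-j<n-jm$ for $0\le j\le i$.

We argue by induction on $i$, for all $\Gamma$ at once. Suppose $n>Ii$. Then
$E^\infty_{0,i}=0$, as $I\geq m$. For $r\ge2$, we have
\[
(n-r)-\bigl(I(i-r+1)+N\bigr)\ge(I-1)(r-2)\ge0,
\]
so $E^1_{r,i-r+1}=0$ by induction. Thus only $d^1$ can hit $E_{0,i}$, and
\[
Q_i(\Gamma)_n=\sum_{h\in c_\lambda}[h]\,Q_i(\langle\Gamma,h\rangle)_{n-1}
\qquad\text{for all $\Gamma$ and all }n>Ii.
\]
If $n\ge Ii+N$, we may apply this $N$ times. Lemma~\ref{l:words} then gives
$Q_i(\Gamma)_n=0$.
\end{proof}

\section{Comparing stabilization maps}\label{s:ghosts}

An endomorphism of an abelian group is \emph{locally nilpotent} if each element is
killed by some power of it. This section is devoted to the following statement,
which is where it matters that the labels generate $G$.

\begin{proposition}\label{p:nilpotent}
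For $g,h\in c_\lambda$, the operator $t_g-t_h$ is locally nilpotent on
$H_*(\CHur^c;\ZZ)$.
\end{proposition}

To keep track of the inserted stacks, we treat each one as a single point of a new
kind.

\begin{construction}
Enlarge the rack $c$ by a second copy of $c_\lambda$, whose elements act trivially
on everything, and on which $c$ acts as it does on $c_\lambda$. This is again a
rack. In its Hurwitz space, call a point labeled by the second copy a
\emph{ghost}. So the label of a ghost changes by $(*)$ when it passes over an
ordinary point, and passing over a ghost changes nothing.

Let $Y_k$ be the space of configurations with $k$ ghosts whose ordinary points form
an element of $\CHur^c$. In particular, $Y_0=\CHur^c$. Forgetting the ghosts is a
fibration $Y_k\to\CHur^c$: it is a covering map followed by a pullback of the usual
bundle which forgets $k$ points of a configuration. Write $Y_{k,z}$ for the fiber
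over $z$.

For $h\in c_\lambda$, let $\gamma_h\colon Y_k\to Y_{k+1}$ add a ghost labeled $h$
at $(0,b/2)$, where $b$ is the minimum of $1$ and the heights of all points present.
This is a map over $\CHur^c$. In a horizontal strip below all other points, ghosts
can be moved around without changing any label. Hence the $\gamma_h$ commute up to
homotopy over $\CHur^c$.

Finally, let $\mu\colon Y_k\to\CHur^c$ replace each ghost labeled $h$ by a short
$h$-stack based at that point. Its length is taken to be at most a third of every
height and every mutual distance in the configuration. This is consistent with
$(*)$ by Definition~\ref{d:stack}. Sliding the lowest stack to the right, as in
Lemma~\ref{l:maps}(3), gives
\begin{equation}\label{e:mu}
\mu\circ\gamma_h\simeq[h]^m\circ\mu\simeq t_h\circ\mu .
\end{equation}
\end{construction}

The next lemma is the key step. Its proof is modeled on the classical bound for cup
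length in terms of Lusternik--Schnirelmann category.

\begin{lemma}\label{l:arches}
Let $z\in\CHur^c$ be generic, let $x$ be the label of one of its points, and let
$g\in c_\lambda$. Then
\[
(\gamma_{g^x}-\gamma_g)^{k+1}\colon H_*(Y_{k,z})\to H_*(Y_{2k+1,z})
\]
is zero.
\end{lemma}

\begin{proof}
A given class has compact support. So there is $\epsilon>0$ such that it comes from
the subspace $V\subset Y_{k,z}$ where all points, ghost or ordinary, have height
greater than $\epsilon$. Choose $k+1$ disjoint nested arches
$\beta_0,\dots,\beta_k$ in the complement of $z$, parameterized by $[0,1]$. Each
starts at height $\epsilon$, passes from left to right over the chosen point and
over no other point of $z$, and ends at height $\epsilon$. A ghost which starts
along an arch with label $g$ ends with label $g^x$, wherever the other ghosts are.

Let $V_l\subset V$ be the open set where no ghost lies on $\beta_l$. As there are
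only $k$ ghosts,
\[
V=V_0\cup\dots\cup V_k.
\]
Let $W\subset V\times[0,1]^{k+1}$ consist of the $(y,s_0,\dots,s_k)$ such that no
ghost of $y$ lies at any of the points $\beta_l(s_l)$. Define
$\Phi\colon W\to Y_{2k+1,z}$ by adding a ghost at each $\beta_l(s_l)$, whose label is
obtained by transporting $g$ along $\beta_l$. Suppose $s$ is a vertex of the cube
with $j$ coordinates equal to $1$. Then $V\times\{s\}\subset W$, and the new ghosts
lie below all other points, so $\Phi(-,s)$ is homotopic to the restriction of
$\gamma_{g^x}^j\gamma_g^{k+1-j}$ to $V$.

Call a singular simplex of $V$ \emph{small} if it lies in some $V_l$, and represent
the given class by a cycle $\alpha$ made of small simplices. Let $e$ be the identity
$1$-simplex of $[0,1]$. By the previous paragraph, $\Phi$ sends the cross product
$\alpha\times\partial e\times\dots\times\partial e$ to a cycle representing
$(\gamma_{g^x}-\gamma_g)^{k+1}\alpha$. It remains to show that this cross product
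bounds in $W$.

For a small simplex $\sigma$, let $P_l(\sigma)\subset C_*([0,1])$ be the
contractible complex $\ZZ e\to\ZZ\,\partial e$ if $\sigma$ lies in $V_l$, and let it
be $\ZZ\,\partial e$ otherwise. Passing to a face of $\sigma$ can only enlarge
$P_l(\sigma)$, so
\[
P=\bigoplus_{\sigma\text{ small}}\ZZ\sigma\otimes P_0(\sigma)\otimes\dots\otimes
P_k(\sigma)
\]
is a subcomplex of $C_*(V)\otimes C_*([0,1])^{\otimes(k+1)}$. The cross product maps
it into $C_*(W)$. Filter $P$ by the dimension of $\sigma$. The graded pieces are
sums of shifts of the complexes $\bigotimes_lP_l(\sigma)$, each of which has a
contractible factor. So $P$ is acyclic, and its cycle
$\alpha\otimes\partial e\otimes\dots\otimes\partial e$ is a boundary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:nilpotent}]
Fix a generic $z\in\CHur^c$. Write $g\sim h$ if $\gamma_g-\gamma_h$ is locally
nilpotent on $\bigoplus_kH_*(Y_{k,z})$. This is an equivalence relation on
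$c_\lambda$, because the operators commute. By Lemma~\ref{l:arches}, $g\sim g^x$ for
every $g\in c_\lambda$ and every label $x$ of $z$. These labels generate $G$, which
is transitive on $c_\lambda$. So $g\sim h$ for all $g,h\in c_\lambda$.

The operator $\gamma_g-\gamma_h$ acts on the direct sum over $k$ of the Serre
spectral sequences
\[
E^2_{p,q}=H_p\Bigl(\CHur^c;\bigoplus_k\mathcal H_q(Y_{k,z})\Bigr)
\ \Longrightarrow\ \bigoplus_kH_{p+q}(Y_k).
\]
It is locally nilpotent on every stalk of the local coefficient system, since each
component of the base contains a generic point. Chains are finite sums, so it is
locally nilpotent on $E^2$, and hence on $E^\infty$. The filtration of the abutment
is finite in each degree, so it is locally nilpotent on $\bigoplus_kH_*(Y_k)$. For
$\alpha\in H_*(\CHur^c)=H_*(Y_0)$ and $k$ large, \eqref{e:mu} now gives
\[
(t_g-t_h)^k\alpha=\mu_*(\gamma_g-\gamma_h)^k\alpha=0.\qedhere
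\]
\end{proof}

\section{Homological stability}\label{s:stability}

We now combine the two propositions, using the descending induction of
\cite[\S5]{LL25a}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $C=C_*(\CHur^c)$ and fix $g\in c_\lambda$. We claim that, for every
$S\subset c_\lambda$ containing $g$ and every $i\geq0$,
\begin{equation}\label{e:claim}
H_i(K_SC)_n=0\qquad\text{when }n\ge I(i+d-|S|)+N.
\end{equation}
For $S=c_\lambda$, this is Proposition~\ref{p:vanishing}. Otherwise, choose
$h\in c_\lambda-S$ and assume the claim for $S\cup\{h\}$. By (K1), there is an exact
sequence
\[
H_{i+1}(K_{S\cup\{h\}}C)_{n+m}\to H_i(K_SC)_n\xrightarrow{t_h}H_i(K_SC)_{n+m}.
\]
The first term vanishes for all $n$ in the range \eqref{e:claim}. So every power of
$t_h$ is injective on $H_i(K_SC)_n$ for such $n$. On the other hand,
Proposition~\ref{p:nilpotent} says that $C$ becomes acyclic when $t_g-t_h$ is
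inverted. By (K3), so does $K_SC$. Since $t_g$ is zero on $H_*(K_SC)$ by (K2), it
follows that $t_h$ is locally nilpotent on $H_*(K_SC)$. This proves
\eqref{e:claim}.

Take $S=\{g\}$, so that $K_SC$ is the cone of $t_g$. Applying \eqref{e:claim} in
degrees $i$ and $i+1$ shows that
\[
[g]^m=t_g\colon H_i(C)_n\to H_i(C)_{n+m}
\]
is an isomorphism for all $n\ge I(i+d)+N$, and in particular for all $n>Ii+J$. Thus
$[g]$ is injective in each of these weights. A composite of injections is bijective
only if each of them is, so $[g]$ is bijective in each of these weights. Finally,
$[g]$ respects the decomposition according to the numbers $n_j$ with $j\ne\lambda$.
\end{proof}

\section{The stable homology}\label{s:value}

In this section, we deduce Theorem~\ref{t:value}. As in \cite[\S6]{LL25a}, the
computation comes down to rack homology. We make this reduction with the resolution
of \S\ref{ss:exposed}, in place of the group completion theorem. All chains now
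have coefficients in $R=\ZZ[1/|G|]$.

\subsection{Rack homology}

\begin{notation}
Let $U$ be the group generated by $c$ with relations $xy=y\,x^y$. It acts on $c$ on
the right, and $u^{-1}xu=x^u$ in $U$. Let $B$ be the rack complex with
$B_p=R[U\times c^p]$ and
\begin{multline}\label{e:rack}
\partial(u;x_1,\dots,x_p)=\sum_{j=1}^p(-1)^{j-1}
\bigl((ux_j;x_1^{x_j},\dots,x_{j-1}^{x_j},x_{j+1},\dots,x_p)\\
-(u;x_1,\dots,x_{j-1},x_{j+1},\dots,x_p)\bigr).
\end{multline}
It is a complex of free left $R[U]$-modules, and $H_0(B)=R$. Let $\bar c$ be the set
of components of $c$, with the trivial rack structure. A bar denotes the
corresponding object for $\bar c$. For example, $\bar U=\ZZ^\upsilon$ is the
abelianization of $U$.
\end{notation}

The next lemma contains no new ideas. The first paragraph of its proof is the
argument of Etingof and Gra\~na \cite[\S4]{EG03}. The homotopy in the second
paragraph reflects the simplicity of rack spaces \cite{FRS07}.

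\begin{lemma}\label{l:rack}
The map $B\to\bar B$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
First consider $D=R\otimes_{R[U]}B$, so that $D_p=R[c^p]$. The group $G$ acts
diagonally on $D$. For $w\in c^p$ and $y\in c$, we have
\[
\partial(w,y)=(\partial w,y)+(-1)^p(w^y-w).
\]
This shows that $G$ acts trivially on $H_*(D)$. It also identifies the positive
degree part of the coinvariants $D_G$ with a shift of $(D\otimes R[c])_G$. The map
$D_1\to D_0$ is zero, and taking $G$-coinvariants is exact over $R$. Hence
\[
H_{p+1}(D)=H_{p+1}(D_G)=(H_p(D)\otimes R[c])_G=H_p(D)\otimes R[\bar c],
\]
compatibly with the map to $\bar D$. By induction on $p$, the map $D\to\bar D$ is a
quasi-isomorphism.

Next, $U$ acts trivially on $H_*(B)$, because $(u;w)\mapsto(u;y^u,w)$ is a chain
homotopy between left multiplication by $y\in c$ and the identity. Similarly,
$\bar U$ acts trivially on $H_*(\bar B)$. The kernel of the action of $U$ on $c$ is
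central of index $|G|$. Schur's theorem \cite[10.1.4]{Rob96} says that if the center
of a group has finite index $r$, then its commutator subgroup is finite of exponent
dividing $r$. So $A=\ker(U\to\bar U)$ is finite, of order invertible in $R$. Therefore
$B\to B_A$ is a quasi-isomorphism.

Let $L$ be the cone of $B_A\to\bar B$, a nonnegatively graded complex of free
$R[\bar U]$-modules. Let $\mathfrak a\subset R[\bar U]$ be the augmentation ideal. We
have shown that $L/\mathfrak aL$ is acyclic and that $\mathfrak a^2H_*(L)=0$. If $H$
were the lowest nonzero homology group of $L$, then $H/\mathfrak aH$ would be a
homology group of $L/\mathfrak aL$. This would give
$H=\mathfrak aH=\mathfrak a^2H=0$. So $L$ is acyclic.
\end{proof}

\subsection{Comparison with configuration space}

We use Zeeman's comparison theorem \cite[Theorem XI.11.1]{Mac63} in the following
form. Consider a map of first quadrant homological spectral sequences of
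$R$-modules, compatible with exact sequences
\[
0\to E^2_{p,0}\otimes E^2_{0,q}\to E^2_{p,q}\to
\Tor_1(E^2_{p-1,0},E^2_{0,q})\to0.
\]
If it is an isomorphism on $E^\infty$ and on all $E^2_{p,0}$, then it is an
isomorphism on all $E^2_{0,q}$.

\begin{proof}[Proof of Theorem~\ref{t:value}]
Let $X=\Hur^c$, let $t=\prod_{h\in c}t_h$, and put $M_q=H_q(X)[t^{-1}]$. The monoid
$\pi_0X$ has the same presentation as $U$, and each $h^{\ord(h)}$ is central in it.
So $\pi_0X[t^{-1}]=U$. This gives a decomposition $M_q=\bigoplus_{u\in U}M_{q,u}$. By
Lemma~\ref{l:maps}, the maps $[x]$ define a right action of $U$ on $M_q$, which
permutes the summands simply transitively. Thus $M_q=M_{q,1}\otimes R[U]$, and
$M_{0,1}=R$.

Take $c'=c$ in \S\ref{ss:exposed}. No point passes over a marked point, so deleting
the $j$th marked point defines a map $\delta_j\colon X^{(p)}\to X^{(p-1)}$. It
commutes with $t$. Together, the $\rho_j$ and $\delta_j$ satisfy the identities for
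the faces of a cube. So we can form a complex $T'$ in the same way as $T(X)$, using
the arrows $\sum_j(-1)^{j-1}(\rho_j-\delta_j)$. When $T'$ is filtered by weight, the
graded pieces are the complexes $T(X)_n$. These are acyclic for $n>0$ by
Lemma~\ref{l:resolution}(2). So the augmentation $C_0(X)\to R$ defines a
quasi-isomorphism $T'\to R$. It is invariant under $t$, and hence $T'[t^{-1}]$ also
has homology $R$, concentrated in degree $0$.

Filter $T'[t^{-1}]$ by $p$. By Lemma~\ref{l:resolution}(1), the resulting spectral
sequence has
\[
E^1_{p,q}=M_q\otimes R[c^p]=M_{q,1}\otimes B_p.
\]
Its differential $d^1$ is given by \eqref{e:rack}. Indeed, $\delta_j$ removes the
letter $x_j$. After applying $\rho_j$, we return to the image of $\iota$ by carrying
the first $j-1$ marked points over the newly unmarked one, and this replaces their
labels $x_l$ by $x_l^{x_j}$.

The same construction applies to $\bar X=\Hur^{\bar c}$, with $t$ inserting the same
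points as before and their labels projected to $\bar c$. The map $X\to\bar X$ then
induces a map of spectral sequences. It is an isomorphism on $E^\infty$, which is
$R$ in bidegree $(0,0)$ on both sides. It is an isomorphism on $E^2_{p,0}=H_p(B)$ by
Lemma~\ref{l:rack}. The universal coefficient theorem supplies the exact sequences
in Zeeman's theorem, with $E^2_{0,q}=M_{q,1}$. So $M_{q,1}\to\bar M_{q,1}$ is an
isomorphism. By translation, so is $M_{q,u}\to\bar M_{q,\bar u}$ for every $u\in U$.

Finally, $t(X)\subset\CHur^c$, so $M_q=H_q(\CHur^c)[t^{-1}]$. Suppose that all entries
of $\mathbf n=(n_1,\dots,n_\upsilon)$ exceed $Ii+J$. By Theorem~\ref{t:main}, the map
\[
H_q(\CHur^c_{\mathbf n})\to\bigoplus_{\bar u=\mathbf n}M_{q,u}
\]
is an isomorphism for $q\le i$. The case $q=0$ shows that the components $Z$ of
$\CHur^c_{\mathbf n}$ correspond bijectively to the $u$ with $\bar u=\mathbf n$. The
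case $q=i$ then identifies $H_i(Z)$ with the corresponding $M_{i,u}$. In the same way,
Theorem~\ref{t:main} for $\bar c$, whose constants are no larger, identifies
$H_i(\Conf_{\mathbf n})$ with $\bar M_{i,\mathbf n}$. Under these identifications, the
map in the theorem is the isomorphism $M_{i,u}\to\bar M_{i,\bar u}$.
\end{proof}

\end{document}
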